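\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Exact horizon thermodynamics of scalar--tensor theories with derivative couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact first law for the scalar--tensor theory whose kinetic term couples to the Einstein tensor. It holds on every smooth null hypersurface with closed cross-sections, without symmetry or perturbation theory, and it is equivalent to the full gravitational field equations up to a cosmological constant. The entropy is given in closed form and equals the Wald entropy in equilibrium. It cannot decrease if matter obeys the null energy condition and three explicit pointwise inequalities hold. Both laws extend to all Horndeski theories, including scalar--Gauss--Bonnet gravity, the second one at weak but finite coupling. Unlike the second laws of effective field theory, these inequalities have no remainder term and need no stationary final state. For the derivative coupling we also find a monotonic entropy for the cosmological apparent horizon, valid for any spatial curvature and any coupling strength.
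\end{abstract}

\maketitle

\section{Introduction}

In general relativity a black hole has a temperature and an entropy proportional to its area \cite{BCH,Bekenstein,Hawking75}, and the area theorem \cite{Hawking71} provides a second law which is valid far from equilibrium. Conversely, the Einstein equation follows from the entropy balance of local horizons \cite{Jacobson,EGJ}, and the Friedmann equation follows from the first law on the apparent horizon \cite{Hayward,CaiKim}. If this connection is fundamental, it should survive in other theories of gravity.

For stationary horizons the entropy of a general theory is known \cite{Wald}. Exact second laws have been obtained by transforming special theories to the Einstein frame \cite{JKM}. Beyond this class, Wall proved a second law for linear perturbations \cite{Wall}; see also \cite{WangJiang} for Horndeski gravity and \cite{Lovelock} for nonlinear results on spherical Lovelock horizons. Hollands, Kov\'acs and Reall reached quadratic order \cite{HKR}, and Davies and Reall removed the expansion in the amplitude \cite{DR,Davies}. The last two results apply to very general effective field theories. However, they assume that the horizon settles down, and they hold only up to a remainder of higher order in derivatives, whose sign is not controlled.

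A different entropy, of the form $(1-v\partial_v)S$, was developed by Hollands, Wald and Zhang \cite{HWZ}; see also \cite{RignonBret,VisserYan}. Its second law was recently extended to second order vacuum perturbations in effective field theory, again up to a remainder \cite{KTZ}. In Einstein gravity, related nonperturbative laws are known \cite{CFL,SST,Einstein26,APS}, some of which use a non-affine clock on the horizon.

The most general scalar--tensor theory with second order field equations is that of Horndeski \cite{Horndeski}. A much studied member has the coupling $\omega^2G^{\mu\nu}\phi_{,\mu}\phi_{,\nu}$ \cite{Sushkov,GK}. Huang, Gong, Liang and Yi \cite{HGLY} showed that its Friedmann equation is equivalent to the unified first law on the apparent horizon, and a more general coupling was treated in \cite{HG}. The argument of \cite{HGLY} is restricted to homogeneous and isotropic universes and counts the coupling as matter. Its second law therefore requires $\rho_{\rm tot}+p_{\rm tot}\ge0$ for an effective fluid, a condition which fails on ordinary solutions.

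Here we remove the symmetry and impose an energy condition only on the real matter. We borrow the form of the entropy from \cite{HWZ} and the idea of a non-affine clock from \cite{CFL}, although our clock is a different one. The new ingredient is an exact identity: the entropy production is an \emph{algebraic} quadratic form in the expansion, the shear and the rate of change of the scalar field. Its sign can then be decided point by point, with no remainder.

Section II introduces the theory and the horizon geometry. The first law and its relation to the field equations are derived in Section III. The second law is proved for null horizons in Section IV and for the cosmological apparent horizon in Section V. Section VI treats the general Horndeski theory, and we conclude in Section VII.

\section{The scalar--tensor theory on a null hypersurface}

With $M^2=(8\pi G)^{-1}$, the action is
\begin{equation}
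\label{action}
I=\int {\rm d}^4x\sqrt{-g}\left[\frac{M^2}{2}R-\frac12(g^{\mu\nu}-\omega^2G^{\mu\nu})\phi_\mu\phi_\nu-V(\phi)\right]+I_b ,
\end{equation}
where $I_b$ describes minimally coupled matter. We write $\phi_\mu=\nabla_\mu\phi$, $\Phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $u=\phi_\mu\phi^\mu$. The metric field equation \cite{Sushkov,HGLY} is $E_{\mu\nu}=T^b_{\mu\nu}$, with
\begin{align}
E_{\mu\nu}&=M^2G_{\mu\nu}-\phi_\mu\phi_\nu+g_{\mu\nu}\left(\tfrac12u+V\right)+\omega^2N_{\mu\nu},\\
N_{\mu\nu}&=P_{\mu\alpha\nu\beta}\phi^\alpha\phi^\beta+\tfrac12uG_{\mu\nu}+\Phi_{\mu\alpha}\Phi^\alpha_\nu-\Phi_{\mu\nu}\Box\phi
+\tfrac12g_{\mu\nu}\left[(\Box\phi)^2-\Phi_{\alpha\beta}\Phi^{\alpha\beta}\right],\\
P_{\mu\alpha\nu\beta}&=R_{\mu\alpha\nu\beta}-2g_{\mu[\nu}R_{\beta]\alpha}+2g_{\alpha[\nu}R_{\beta]\mu}+Rg_{\mu[\nu}g_{\beta]\alpha}.
\end{align}

By a horizon we mean any smooth null hypersurface with closed spacelike cross-sections, called cuts. Smooth portions of black hole and cosmological event horizons are examples. Let $\ell=\partial_v$ be its future directed generator and $e_A=\partial_A$ a basis on the cuts of constant $v$, with $[\ell,e_A]=0$. Let $n$ be the other null normal to the cuts, with $\ell\cdot n=-1$. The cuts have metric $h_{AB}$, connection $D_A$, Laplacian $\Delta$ and scalar curvature $\mathcal R$. A prime denotes $\partial_v$, and $\oint$ is the integral over a cut with its area element. The frame obeys
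\begin{equation}
\label{frame}
\begin{aligned}
\nabla_\ell\ell&=\kappa\ell, &\nabla_A\ell&=K_A{}^Be_B+\zeta_A\ell,\\
\nabla_\ell n&=\zeta^Ae_A-\kappa n,\qquad &\nabla_An&=\bar K_A{}^Be_B-\zeta_An,
\end{aligned}
\end{equation}
where $K_{AB}=h'_{AB}/2$. The traces of $K$ and $\bar K$ are $\theta$ and $\bar\theta$, and $\sigma_{AB}$ is the traceless part of $K$. For a symmetric tensor on the cut we put $\hat W_{AB}=h_{AB}W^C{}_C-W_{AB}$. In two dimensions $\hat K_{AC}K^C{}_B=h_{AB}\det K$ and $\theta^2-|K|^2=2\det K$, where determinants are taken with mixed indices.

Differentiating Eq.~(\ref{frame}) gives the standard Raychaudhuri, Codazzi, Gauss and cross-focusing equations \cite{GJ},
\begin{gather}
\label{ray}
R_{\ell A\ell B}=-K'_{AB}+\kappa K_{AB}+K_{AC}K^C{}_B,\qquad R_{\ell\ell}=-\theta'+\kappa\theta-|K|^2,\\
\label{cod}
c_B\equiv h^{AC}R_{C\ell AB}=-(D^A-\zeta^A)\hat K_{AB},\\
\label{gauss}
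\psi\equiv\tfrac12h^{AC}h^{BD}R_{ABCD}=\tfrac12\mathcal R+\hat K^{AB}\bar K_{AB},\\
\label{cross}
\bar\theta'+\kappa\bar\theta+\theta\bar\theta=G_{\ell n}-\tfrac12\mathcal R+D_A\zeta^A+|\zeta|^2 .
\end{gather}
For the scalar field we define
\begin{equation}
\chi=\phi',\quad \bar\chi=n^\mu\phi_\mu,\quad \chi_A=D_A\chi,\quad z=\phi_A\phi^A,\quad Y_{AB}=D_AD_B\phi,\quad w_A=K_{AB}\phi^B .
\end{equation}
Then $u=z-2\chi\bar\chi$, and the components of the Hessian are
\begin{equation}
\label{hess}
\begin{aligned}
\Phi_{\ell\ell}&=\chi'-\kappa\chi, &\Phi_{\ell A}&=\chi_A-\zeta_A\chi-w_A,\\
\Phi_{\ell n}&=\bar\chi'+\kappa\bar\chi-\zeta^A\phi_A,\qquad &\Phi_{AB}&=Y_{AB}-\bar\chi K_{AB}-\chi\bar K_{AB}.
\end{aligned}
\end{equation}
Since $P_{\ell A\ell B}=R_{\ell A\ell B}-h_{AB}R_{\ell\ell}$, $P_{\ell n\ell A}=-c_A$ and $P_{\ell n\ell n}=-\psi$, we obtain
\begin{align}
\label{ell}
E_{\ell\ell}&=M^2R_{\ell\ell}-\chi^2+\omega^2(N_1+N_2),\\
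N_1&=t^{AB}R_{\ell A\ell B}+2\chi\phi^Ac_A+\Phi_{\ell A}\Phi_\ell{}^A-\Phi_{\ell\ell}\Delta\phi,\\
N_2&=-\chi\bar\chi R_{\ell\ell}-\psi\chi^2+(\theta\bar\chi+\bar\theta\chi)\Phi_{\ell\ell},
\end{align}
where $t_{AB}=\phi_A\phi_B-zh_{AB}/2$.

\section{The relation between the first law and the field equations}

We first rewrite Eq.~(\ref{ell}) as an evolution equation, without using the field equations. Define
\begin{equation}
\label{vartheta}
\vartheta=M^2\theta+\omega^2(\alpha-C),\qquad \alpha=t^{AB}K_{AB}+\chi\Delta\phi,\qquad C=\theta\chi\bar\chi+\tfrac12\bar\theta\chi^2,
\end{equation}
and let $\mathcal D=\partial_v+\theta-\kappa$. Equation (\ref{ray}) gives
\begin{equation}
\label{part0}
R_{\ell\ell}+\mathcal D\theta=2\det K .
\end{equation}
Using Eqs.~(\ref{ray}) and (\ref{cod}), together with $|w|^2=\theta w^A\phi_A-z\det K$, we find
\begin{align}
\mathcal D(t^{AB}K_{AB})&=-t^{AB}R_{\ell A\ell B}-|w|^2+z\det K+(2w^A-\theta\phi^A)\chi_A,\\
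\mathcal D(\chi\Delta\phi)&=\Phi_{\ell\ell}\Delta\phi+\chi D_A(\chi^A+\theta\phi^A-2w^A),\\
2\chi\phi^Ac_A&=-2\chi(D_A-\zeta_A)(\theta\phi^A-w^A)+2\chi\hat K^{AB}Y_{AB}.
\end{align}
When these are added to $\Phi_{\ell A}\Phi_\ell{}^A$, every term containing $w_A$ cancels. The result is
\begin{equation}
\label{part1}
N_1+\mathcal D\alpha=D_AJ^A+z\det K+2\chi\hat K^{AB}Y_{AB}+2\chi\theta\zeta^A\phi_A+\chi^2(D_A\zeta^A+|\zeta|^2),
\end{equation}
with $J_A=\chi(\chi_A-\zeta_A\chi-\theta\phi_A)$. In $\mathcal DC$ we eliminate $\theta'$, $\bar\theta'$, $\chi'$ and $\bar\chi'$ by Eqs.~(\ref{ray}), (\ref{cross}) and (\ref{hess}), and get
\begin{equation}
\label{part2}
\begin{split}
N_2-\mathcal DC={}&-2\chi\bar\chi\det K-\chi\theta(\Phi_{\ell n}+\zeta^A\phi_A)\\
&-\chi^2\left[\psi+\tfrac12\left(G_{\ell n}-\tfrac12\mathcal R+D_A\zeta^A+|\zeta|^2\right)\right].
\end{split}
\end{equation}

We now choose the clock so that
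\begin{equation}
\label{clock}
\kappa=-\theta .
\end{equation}
This is always possible: if $s$ is an affine parameter, take ${\rm d}v\propto\sqrt{h}\,{\rm d}s$ on each generator. The origin and the scale of $v$ remain free on each generator. Equations (\ref{part0}), (\ref{part1}) and (\ref{part2}) then combine into
\begin{equation}
\label{focus}
\vartheta'+\theta\vartheta=-E_{\ell\ell}-\mathcal Q+\omega^2D_AJ^A ,
\end{equation}
where
\begin{align}
\label{Q}
\mathcal Q={}&(M^2-\omega^2\chi\bar\chi)|K|^2+\omega^2(\theta\sigma^{AB}\phi_A\phi_B-z\det K)\nonumber\\
&+2\omega^2\chi B_0^{AB}K_{AB}+(1+\omega^2b_0)\chi^2,\\
B_0^{AB}={}&Y^{AB}+\tfrac12h^{AB}(\Phi_{\ell n}-\Delta\phi-\zeta^C\phi_C),\nonumber\\
b_0={}&\tfrac14\mathcal R-\sigma^{AB}\bar K_{AB}+\tfrac12(G_{\ell n}-D_A\zeta^A-|\zeta|^2).\nonumber
\end{align}

To define heat we need a substitute for the horizon Killing vector. We take a future directed null normal $\xi$ satisfying
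\begin{equation}
\label{xi}
\nabla_\xi\xi=(1-\theta_\xi)\xi ,
\end{equation}
where $\theta_\xi$ is its expansion. Equivalently, $\xi=\tau\ell$ with $\tau>0$ and $\tau'=1$. The vector $\xi$ may be prescribed freely on an initial cut, and is then fixed to the future. On a non-extremal Killing horizon, the Killing vector of unit surface gravity solves Eq.~(\ref{xi}). Accordingly the temperature is $T=1/2\pi$ in this normalization.

The Wald entropy of the action (\ref{action}) is $S_W=2\pi\oint(M^2-\omega^2z/2)$. We define the entropy of a cut by $S=S_W-2\pi\oint\tau\vartheta$, that is,
\begin{equation}
\label{entropy}
S=\frac{1}{4G}\oint(1-\tau\theta)-2\pi\omega^2\oint\left[\frac z2+\tau\left(\sigma^{AB}\phi_A\phi_B+\chi\Delta\phi-\theta\chi\bar\chi-\frac12\bar\theta\chi^2\right)\right].
\end{equation}
It depends only on the cut and on $\xi$, and it equals $S_W$ whenever $K_{AB}=\chi=0$.

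An integration by parts gives $S_W'=2\pi\oint(M^2\theta+\omega^2\alpha)=2\pi\oint(\vartheta+\omega^2C)$. With Eq.~(\ref{focus}) we therefore have
\begin{equation}
S'=2\pi\oint\left[\tau(E_{\ell\ell}+\mathcal Q)+\omega^2C-\omega^2\tau D_AJ^A\right].
\end{equation}
The last term also contains no derivative of $\chi$ after integration, because
\begin{equation}
\oint\tau D_AJ^A=\oint\left(\tfrac12\chi^2\Delta\tau+\chi^2\zeta^AD_A\tau+\chi\theta\phi^AD_A\tau\right).
\end{equation}
Hence
\begin{equation}
\label{balance}
S'=2\pi\oint\tau\,(E_{\ell\ell}+\mathcal P),
\end{equation}
where $\mathcal P$ is the quadratic form (\ref{Q}) with $B_0$ and $b_0$ replaced by
\begin{equation}
\label{Bb}
\begin{split}
B^{AB}&=Y^{AB}+\tfrac12h^{AB}\left(\Phi_{\ell n}-\Delta\phi-\beta^C\phi_C+\bar\chi/\tau\right),\\
b&=\tfrac14\mathcal R-\sigma^{AB}\bar K_{AB}+\tfrac12\left(G_{\ell n}-D_A\beta^A-|\beta|^2+\bar\theta/\tau\right).
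\end{split}
\end{equation}
Here $\beta_A=\zeta_A+D_A\ln\tau$ is the normal connection of the frame $(\xi,n/\tau)$. Thus $B$, $b$ and $\mathcal P_\xi\equiv\tau^2\mathcal P$ depend only on the cut and on $\xi$, and not on the neighboring cuts.

Now displace an arbitrary cut by $\epsilon\xi$, where $\epsilon$ is a function on the cut. If $\epsilon>0$, we can choose the origin and scale of $v$ so that the cut has constant $v$ and $\ell=\epsilon\xi$ on it. Equation (\ref{balance}) becomes
\begin{equation}
\label{offshell}
T\,\delta S=\oint\epsilon\,(E_{\xi\xi}+\mathcal P_\xi).
\end{equation}
By linearity this holds for every $\epsilon$. Substituting the field equation, we obtain the first law
\begin{equation}
\label{first}
T\,\delta S=\delta Q+\oint\epsilon\,\mathcal P_\xi,\qquad \delta Q=\oint\epsilon\,T^b_{\mu\nu}\xi^\mu\xi^\nu .
\end{equation}
The heat $\delta Q$ is the energy flux of matter alone. The second term is the dissipation due to the gravitational and scalar fields, and it generalizes the viscous term of \cite{EGJ}.

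Conversely, suppose that Eq.~(\ref{first}) holds for all horizons, cuts and displacements. Comparison with Eq.~(\ref{offshell}) gives $E_{\xi\xi}=T^b_{\xi\xi}$ pointwise. Every null vector is normal to some small spacelike sphere, and so is tangent to a generator of some horizon. It follows that $E_{\mu\nu}-T^b_{\mu\nu}$ is a function times $g_{\mu\nu}$. As in \cite{Jacobson,HGLY}, we use the conservation of the total energy-momentum tensor, which here reads $\nabla^\mu(E_{\mu\nu}-T^b_{\mu\nu})=0$. The function is then a constant, which can be absorbed into $V$.

Thus, \emph{given energy-momentum conservation, the first law (\ref{first}) is equivalent to all ten gravitational field equations, up to a cosmological constant.} The Friedmann equations are a special case.

\section{The second law of thermodynamics on null horizons}

The sign of $\mathcal P$ is a question of linear algebra. In an orthonormal frame with $\phi_2=0$,
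\begin{equation}
\theta\sigma^{AB}\phi_A\phi_B-z\det K=z\left[\tfrac12(K_{11}^2-K_{22}^2)-K_{11}K_{22}+K_{12}^2\right]\ge-\frac{z}{\sqrt2}|K|^2 ,
\end{equation}
because the form in $K_{11}$ and $K_{22}$ has eigenvalues $\pm1/\sqrt2$. Therefore
\begin{equation}
\mathcal P\ge\mu|K|^2-2\omega^2|B|\,|K|\,|\chi|+(1+\omega^2b)\chi^2,\qquad \mu=M^2-\omega^2\left(\chi\bar\chi+\frac{z}{\sqrt2}\right).
\end{equation}
The right hand side is nonnegative if
\begin{equation}
\label{cond}
\mu\ge0,\qquad 1+\omega^2b\ge0,\qquad \omega^4B_{AB}B^{AB}\le\mu\,(1+\omega^2b).
\end{equation}
Together with Eq.~(\ref{first}), this proves the second law: \emph{if matter obeys the null energy condition and a cut satisfies (\ref{cond}), then $\delta S\ge0$ for every future directed displacement of that cut.} In particular $S$ is nondecreasing along any foliation by such cuts. Nothing has been assumed about the future of the horizon.

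The conditions (\ref{cond}) hold strictly on the familiar horizons. Consider a non-extremal Killing horizon with constant $\phi$ and $G_{\mu\nu}=-\Lambda g_{\mu\nu}$, and let $\xi$ be the Killing vector. Transporting any cut along $\xi$, we may take $\tau=v$, and $\bar\theta/v$ is then independent of $v$. Equation (\ref{cross}) with $\bar\theta'=\bar\theta/v$ gives
\begin{equation}
\mu=M^2,\qquad B_{AB}=0,\qquad b=\Lambda .
\end{equation}
As a check, $1+\omega^2b=1+\omega^2\Lambda$ is the coefficient of the scalar kinetic term in Eq.~(\ref{action}) on this background. So for every $\omega$ the inequalities are strict on all cuts of the Kerr, de Sitter and Kerr--de Sitter horizons, and by continuity they hold in a finite neighborhood of these data. Far from equilibrium they hold whenever $\omega^2z/M^2$, $\omega^2|\chi\bar\chi|/M^2$, $\omega^2|B|/M$ and $\omega^2|b|$ are all at most $1/3$. Indeed, in that case $\mu>M^2/3$ and $1+\omega^2b\ge2/3$.

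The same identity gives a deformation of the area theorem. Take $\tau=v$, put $\Theta=\oint\vartheta$, and suppose that $\mathcal Q\ge0$ and that the horizon settles down, so that $\Theta\to0$. By Eq.~(\ref{focus}), $\Theta'\le0$ and hence $\Theta\ge0$. For a constant $0<\nu\le1$, the quantity $S_\nu=S_W-2\pi\nu v\Theta$ obeys
\begin{equation}
S_\nu'=2\pi(1-\nu)\Theta+2\pi\oint\left[\nu v\,(T^b_{\ell\ell}+\mathcal Q)+\omega^2C\right].
\end{equation}
This is nonnegative if (\ref{cond}) holds with $1/\tau$ replaced by $1/(\nu v)$ in Eq.~(\ref{Bb}). For $\omega=0$ we may let $\nu\to0$, and we recover Hawking's theorem for smooth horizons.

\section{The second law of thermodynamics on the apparent horizon}

In a Friedmann--Robertson--Walker universe we can dispense with any bound on the coupling. With $x=\omega^2\dot\phi^2/(2M^2)$, the Friedmann equations of \cite{HGLY} take the form
\begin{gather}
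\label{fr1}
(1-3x)H^2+(1-x)\frac{k}{a^2}=\frac{1}{3M^2}\left(\frac12\dot\phi^2+V+\rho_b\right),\\
\label{fr2}
\frac{\rm d}{{\rm d}t}\left[(1-x)H\right]=(1-2x)\frac{k}{a^2}-3xH^2-\frac{\dot\phi^2+\rho_b+p_b}{2M^2}.
\end{gather}

The area entropy $S_A=\pi/[G(H^2+k/a^2)]$ is not monotonic. Take an expanding universe without matter, and let $\dot\phi$ vanish at a time $t_0$ at which ${\rm d}V/{\rm d}\phi\ne0$, so that $\ddot\phi(t_0)\ne0$. Equation (\ref{fr2}) gives
\begin{equation}
\rho_{\rm tot}+p_{\rm tot}=-2M^2\left(\dot H-\frac{k}{a^2}\right)=-2\omega^2H\ddot\phi^2\big|_{t_0}(t-t_0)+O\big((t-t_0)^2\big).
\end{equation}
So the hypothesis of \cite{HGLY} fails, and $S_A$ decreases, just after every such turning point.

For $k=0$ the oscillation of $H$ is known, and Jinno, Mukaida and Nakayama showed how to replace $H$ by a slowly varying combination of $H$ and $\dot\phi$ \cite{JMN,EJMN}. Following this idea, we define for any $k$
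\begin{equation}
\label{Sstar}
S_*=\frac{\pi}{GF},\qquad F=(1-x)^2H^2+\frac{k}{a^2}.
\end{equation}
This is the area entropy of the apparent horizon of the metric in which ${\rm d}t$ is replaced by ${\rm d}t/(1-x)$. From Eq.~(\ref{fr2}) we get
\begin{equation}
\label{Fdot}
\dot F=-H\left\{(1-x)\frac{\dot\phi^2+\rho_b+p_b}{M^2}+2x\left[3(1-x)H^2+(3-2x)\frac{k}{a^2}\right]\right\}.
\end{equation}

Assume that $\rho_b+p_b\ge0$, that $V+\rho_b\ge0$, and that the apparent horizon exists, $H^2+k/a^2>0$. We claim that $F>0$ and that the expression in braces is nonnegative. This is immediate for $x=0$. For $x>0$ the right hand side of Eq.~(\ref{fr1}) is positive. If $k\ge0$, this forces $x<1$, and the claim follows. If $k=-1$, the left hand side of Eq.~(\ref{fr1}) equals $(1-3x)(H^2-a^{-2})-2xa^{-2}$, so $x<1/3$. Since $(1-x)^3-(1-3x)=x^2(3-x)>0$, Eq.~(\ref{fr1}) then gives
\begin{equation}
\frac1{a^2}<\frac{1-3x}{1-x}H^2<(1-x)^2H^2 .
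\end{equation}
Hence $F>0$ and $(3-2x)/a^2<3(1-x)H^2$, which proves the claim.

Thus, \emph{under these assumptions $\dot S_*\ge0$ whenever $H\ge0$, for every $k$ and every $\omega$.}

The entropies (\ref{entropy}) and (\ref{Sstar}) belong to different surfaces, but they agree near equilibrium. On the event horizon of spatially flat de Sitter space, with $\tau=v$, we have $v\partial_v=H^{-1}{\rm d}/{\rm d}t$ and $\bar\theta=2H^2v$. The radius of the perturbed event horizon obeys $r-\dot r/H=1/H$. To order $\dot\phi^2$, the first term of Eq.~(\ref{entropy}) is therefore $S_A$ and the second is $2xS_A$. This matches $S_*=S_A(1-x)^{-2}$.

\section{The first and second laws in general Horndeski theory}

The cancellations of Section III are not special to the action (\ref{action}). With $X=-u/2$, consider
\begin{equation}
\label{horn}
\begin{split}
\mathcal L={}&G_2-G_3\Box\phi+G_4R+G_{4,X}\left[(\Box\phi)^2-{\rm tr}\,\Phi^2\right]+G_5G^{\mu\nu}\Phi_{\mu\nu}\\
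&-\tfrac16G_{5,X}\left[(\Box\phi)^3-3\Box\phi\,{\rm tr}\,\Phi^2+2\,{\rm tr}\,\Phi^3\right]+f(\phi)\,\mathcal G ,
\end{split}
\end{equation}
where $G_i(\phi,X)$ and $f$ are smooth. The Gauss--Bonnet term $f\mathcal G$ is listed separately because it corresponds to non-smooth $G_i$. We normalize $E_{\mu\nu}$ by $\delta\int\sqrt{-g}\,\mathcal L=\frac12\int\sqrt{-g}\,E_{\mu\nu}\delta g^{\mu\nu}$, and put $\Pi_{\mu\nu}=\phi_\mu\phi_\nu$.

We need only the general form of the field equations \cite{Horndeski,Papallo}. The tensor $E^\mu_\nu$ is a linear combination, with coefficients smooth in $\phi$ and $u$, of $\delta^\mu_\nu$, $\Pi^\mu_\nu$ and
\begin{equation}
\label{deltas}
\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\eta}W^\rho_\alpha R_{\beta\gamma}{}^{\sigma\eta},\qquad
\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\eta}W^\rho_\alpha\Phi^\sigma_\beta\Phi^\eta_\gamma,\qquad
\delta^{\mu\alpha\beta}_{\nu\rho\sigma}W^\rho_\alpha\Phi^\sigma_\beta,\qquad W\in\{g,\Pi,\Phi\}.
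\end{equation}
Contraction with $\ell_\mu\ell^\nu$ leaves only components along $\ell$ and $e_A$. Up to numerical factors the three tensors give, respectively,
\begin{gather*}
\hat W^{AB}R_{\ell A\ell B}-2W_\ell{}^Ac_A+W_{\ell\ell}\psi,\\
\hat W^{AB}(\Phi_{\ell\ell}\Phi_{AB}-\Phi_{\ell A}\Phi_{\ell B})-2\hat\Phi^{AB}W_{\ell A}\Phi_{\ell B}+W_{\ell\ell}\det\Phi,\\
W^A{}_A\Phi_{\ell\ell}-2W_\ell{}^A\Phi_{\ell A}+W_{\ell\ell}\Phi^A{}_A ,
\end{gather*}
where hats and determinants refer to the components on the cut. Consequently
\begin{equation}
\label{Egen}
\begin{split}
E_{\ell\ell}={}&\mathcal A^{AB}R_{\ell A\ell B}-\mathcal A\,\Phi_{\ell\ell}+\mathcal M^{AB}\Phi_{\ell A}\Phi_{\ell B}-2(a_2\chi\phi^A+a_3\Phi_\ell{}^A)c_A\\
&+\chi U^A\Phi_{\ell A}+U\chi^2 ,
\end{split}
\end{equation}
with smooth coefficients $U^A$, $U$ and
\begin{equation}
\label{coef}
\begin{split}
\mathcal A^{AB}&=a_1h^{AB}+a_2\hat\Pi^{AB}+a_3\hat\Phi^{AB},\\
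\mathcal M^{AB}&=m_1h^{AB}+m_2\hat\Pi^{AB}+m_3\hat\Phi^{AB},\\
\mathcal A&=-a_3\psi+m_1\Phi^A{}_A+m_2\hat\Pi^{AB}\Phi_{AB}+m_3\det\Phi+m_4+m_5z .
\end{split}
\end{equation}
The $a_i$ and $m_i$ are smooth functions of $\phi$ and $u$. Write $q=(K_{AB},\chi)$. Let $\mathcal E^{AB}$ and $\mathcal E$ be the values of $\mathcal A^{AB}$ and $\mathcal A$ at $q=0$, obtained by replacing $u$, $\Phi_{AB}$ and $\psi$ with $z$, $Y_{AB}$ and $\mathcal R/2$.

We first show that
\begin{equation}
\label{varW}
\delta S_W=2\pi\oint\left(\tfrac12\mathcal E^{AB}\delta h_{AB}+\mathcal E\,\delta\phi\right),\qquad
S_W=2\pi\oint\left(2G_4-G_5\Delta\phi+4f\mathcal R\right)_{X=-z/2}.
\end{equation}
This $S_W$ is the Wald entropy when $q=0$. Take the product of a cut with a two-dimensional Lorentzian space of metric $\gamma$. Perturb $h_{AB}$ and $\phi$ to first order, allowing the perturbations to depend on all four coordinates. The curvature $R_\gamma$ enters $\mathcal L$ only through $\frac12R_\gamma(2G_4-G_5\Phi^A{}_A+8f\psi)$, in which derivatives along the Lorentzian factor occur quadratically. In the other terms, covariance allows such derivatives at first order only as $\Box_\gamma$ of a perturbation. Its coefficient is constant along that factor, so it is a total derivative.

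To first order the action is therefore $\int\sqrt{-\gamma}\,(R_\gamma S_W/4\pi+U_0)$, where $U_0$ is a functional of $h_{AB}$ and $\phi$ on the cut. Varying $\gamma$ about the flat metric gives $\oint E_{\ell\ell}=-S_W''/2\pi$ along an affine null coordinate. To the same order Eq.~(\ref{Egen}) gives $E_{\ell\ell}=-\frac12\mathcal E^{AB}h''_{AB}-\mathcal E\phi''$. Since $h_{AB}''$ and $\phi''$ are arbitrary, Eq.~(\ref{varW}) follows.

Because $S_W$ is invariant under diffeomorphisms of the cut, Eq.~(\ref{varW}) implies $D_B\mathcal E^{AB}=\mathcal E\phi^A$. We evaluate this with $D_B\hat\Pi^{AB}=-\hat Y^{AB}\phi_B$ and $D_B\hat Y^{AB}=-\mathcal R\phi^A/2$. At a point with $z>0$, in an orthonormal frame with $\phi_2=0$, the two components are
\begin{gather}
\mathcal E=a_{1,\phi}+2a_{1,u}Y_{11}+(a_{3,\phi}-a_2)Y_{22}+2a_{3,u}\det Y-\tfrac12a_3\mathcal R,\\
(2a_{1,u}+2za_{2,u}+a_2-a_{3,\phi})\,Y_{12}=0 .
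\end{gather}
These hold for arbitrary $Y_{AB}$. Comparison with Eq.~(\ref{coef}) gives
\begin{equation}
\label{rel}
m_i=2a_{i,u},\qquad i=1,2,3,
\end{equation}
for $u>0$, and by continuity for $u=0$.

From now on $a_i$, $\mathcal M^{AB}$ and $\mathcal A_{,u}$ denote values at $q=0$, where $u=z\ge0$. We expand Eq.~(\ref{coef}) in $q$ using Eqs.~(\ref{gauss}) and (\ref{hess}). By Eq.~(\ref{rel}) the linear terms form a gradient:
\begin{gather}
\label{grad}
\mathcal A^{AB}=\mathcal E^{AB}-\frac{\partial\mathcal C}{\partial K_{AB}}+O(q^2),\qquad
\mathcal A=\mathcal E-\frac{\partial\mathcal C}{\partial\chi}+O(q^2),\\
\mathcal C=\chi\bar\chi\mathcal M^{AB}K_{AB}+a_3\left(\chi\hat K^{AB}\bar K_{AB}+\bar\chi\det K\right)+\left(\tfrac12\mathcal M^{AB}\bar K_{AB}+\bar\chi\mathcal A_{,u}\right)\chi^2 .
\end{gather}
Nothing is neglected here: by Taylor's theorem, $O(q^2)$ is exactly a quadratic form in $q$ with smooth coefficients. We define
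\begin{equation}
\label{Sgen}
\vartheta=\mathcal E^{AB}K_{AB}+\mathcal E\chi-\mathcal C,\qquad S=S_W-2\pi\oint\tau\vartheta .
\end{equation}
For the action (\ref{action}) these reduce to Eqs.~(\ref{vartheta}) and (\ref{entropy}).

Adopt the clock (\ref{clock}). We write $Z\approx0$ if $Z$ is a finite sum of terms $U D^j(qq)$ with $j\le2$. Here $qq$ is a product of two undifferentiated components of $q$, and $U$ is any smooth function of the horizon data and finitely many of their derivatives. For example,
\begin{equation}
\chi\chi_A=\tfrac12D_A\chi^2\approx0,\qquad q\,\chi_A\chi_B=\tfrac12qD_AD_B\chi^2-q\chi D_AD_B\chi\approx0 .
\end{equation}
So the second line of Eq.~(\ref{Egen}) is $\approx0$. The same relations allow us to evaluate $\mathcal M^{AB}$, $a_2$ and $a_3$ in its third and fourth terms at $q=0$, since the $a_i$ depend on $q$ only through $\chi$.

We also have $R_{\ell A\ell B}\approx-K_{AB}'$ and $\Phi_{\ell\ell}\approx\chi'$. By Eq.~(\ref{grad}), the first two terms of $E_{\ell\ell}$ then cancel the terms of $\vartheta'$ in which $q$ is differentiated. With $d_B=D^A\hat K_{AB}$, what remains is
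\begin{equation}
\label{rem}
\begin{split}
E_{\ell\ell}+\vartheta'+\theta\vartheta\approx{}&(\mathcal E^{AB})'K_{AB}+\mathcal E'\chi+\mathcal M^{AB}\chi_A(\chi_B-2w_B)+2a_2\chi\phi^Bd_B\\
&+2a_3(\chi^B-w^B)d_B-2a_3\zeta^BD^A(\chi\hat K_{AB}).
\end{split}
\end{equation}
To compute the first two terms we use $\phi_A'=\chi_A$ and
\begin{equation}
Y'_{AB}=D_AD_B\chi-\phi^C\left(2D_{(A}K_{B)C}-D_CK_{AB}\right),\qquad \mathcal R'=-2D^Ad_A-\theta\mathcal R .
\end{equation}
Together with Eq.~(\ref{rel}), these give
\begin{equation}
\begin{split}
(\mathcal E^{AB})'K_{AB}&\approx\phi^C\chi_C\,\mathcal M^{AB}K_{AB}+2a_2\hat K^{AB}\phi_A\chi_B+a_3\hat K^{AB}Y'_{AB},\\
\mathcal E'\chi&\approx\chi\mathcal M^{AB}Y'_{AB}+a_3\chi D^Ad_A .
\end{split}
\end{equation}
Collecting terms, and using $\hat K^{AB}K_{BC}=\delta^A_C\det K$, the right hand side of Eq.~(\ref{rem}) becomes
\begin{equation}
\begin{split}
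&\mathcal M^{AB}\left[\tfrac12D_AD_B\chi^2-2\phi^CD_A(\chi K_{BC})+\phi^CD_C(\chi K_{AB})\right]\\
&\quad+2(a_2\phi^B-a_3\zeta^B)D^A(\chi\hat K_{AB})+a_3\left[D^AD^B(\chi\hat K_{AB})-\phi^CD_C\det K\right].
\end{split}
\end{equation}
Every term has the form $UD^j(qq)$. Hence $E_{\ell\ell}+\vartheta'+\theta\vartheta\approx0$.

We multiply this relation by $\tau$, integrate over the cut, and move the derivatives $D^j$ onto $\tau U$. Since $S_W'=2\pi\oint(\vartheta+\mathcal C)$ by Eq.~(\ref{varW}), we recover the exact balance law
\begin{equation}
\label{balgen}
S'=2\pi\oint\tau\,(E_{\ell\ell}+\mathcal P),
\end{equation}
where $\mathcal P$ is a quadratic form in the undifferentiated $K_{AB}$ and $\chi$, with smooth coefficients. With $E_{\ell\ell}=T^b_{\ell\ell}$ this is the first law. Conversely, the first law for all foliations gives $\oint(E_{\xi\xi}-T^b_{\xi\xi})/\tau=0$ for every positive $\tau$, and the field equations follow as in Section III.

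For the second law, write
\begin{equation}
\mathcal L=\tfrac12M^2R+X-V(\phi)+\lambda\mathcal L_1 ,
\end{equation}
with $\mathcal L_1$ of the form (\ref{horn}). The construction is linear in $\mathcal L$, so
\begin{equation}
\mathcal P=M^2|K|^2+\chi^2+\lambda\mathcal P_1 .
\end{equation}
The coefficients of $\mathcal P_1$ are invariant under a constant rescaling of $v$. They are therefore smooth functions of the invariant quantities
\begin{equation}
\label{data}
\phi,\quad \mathcal R,\quad \zeta_A,\quad D_A\ln\tau,\quad \tau K_{AB},\quad \bar K_{AB}/\tau,\quad \bar\chi/\tau
\end{equation}
and of their derivatives with respect to $D_A$ and $\tau\partial_v$ up to a fixed finite order. On a stationary horizon with $\tau=v$ all of these are independent of $v$, so bounding them places no limit on the duration of the evolution. If they are bounded by $N$ in fixed units, continuity gives $|\mathcal P_1|\le c\,(M^2|K|^2+\chi^2)$, where $c>0$ depends only on $N$, $M$ and $\mathcal L_1$.

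Thus, \emph{for $|\lambda|\le1/(2c)$, every solution obeys}
\begin{equation}
\label{secondgen}
S'\ge2\pi\oint\tau\left[T^b_{\ell\ell}+\tfrac12\left(M^2|K|^2+\chi^2\right)\right]
\end{equation}
\emph{wherever the quantities (\ref{data}) and those derivatives are bounded by $N$.} Under the null energy condition $S$ is nondecreasing, and it increases strictly unless $K_{AB}$, $\chi$ and $T^b_{\ell\ell}$ vanish on the cut. The hypothesis is a weak coupling condition of the kind used in \cite{HKR,DR}, but it involves only finitely many derivatives, and the conclusion has no error term.

\section{Conclusions}

For the scalar--tensor theory with the coupling $\omega^2G^{\mu\nu}\phi_\mu\phi_\nu$, the entropy (\ref{entropy}) satisfies the exact first law (\ref{first}) on every smooth horizon. This law is equivalent to the full gravitational field equations up to a cosmological constant, which extends the correspondence of \cite{HGLY} to space-times without symmetry. The second law holds exactly under the null energy condition for matter and the inequalities (\ref{cond}). In an expanding universe with $V+\rho_b\ge0$ and $\rho_b+p_b\ge0$, the entropy (\ref{Sstar}) is nondecreasing at any coupling, although the area of the apparent horizon can decrease. The first law extends to every Horndeski theory, and so does the second law (\ref{secondgen}) at weak coupling.

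These results have definite limits. We treat smooth null hypersurfaces of the metric $g_{\mu\nu}$, so the creases formed in mergers are not covered. Away from equilibrium the entropy depends on the choice of $\xi$ on an initial cut. The entropy and the dissipation were computed from the action, so the converse of the first law is an equivalence and not a microscopic derivation of gravity. Finally, our conditions for the second law are sufficient, and they restrict the cuts as well as the fields. We do not claim a second law for arbitrary cuts, for which an obstruction has been reported in five-dimensional Einstein--Gauss--Bonnet gravity \cite{SM}.

\end{document}
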